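\documentclass{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{intuition}[theorem]{Intuition}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\mt}{\tilde{\mathfrak{m}}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\st}{\tilde{\mathfrak{s}}}
\newcommand{\Pp}{\mathds{P}}
\newcommand{\Pt}{\tilde{\mathds{P}}}
\newcommand{\E}{\mathds{E}}
\newcommand{\Et}{\tilde{\mathds{E}}}
\newcommand{\1}{\mathds{1}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Jsep}{J_{\mathrm{sep}}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ex}{ex}
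\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Separating Times via Embedded Walks]{Separating Times for General Diffusions\\ via Embedded Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Criens and Urusov identified the separating time of two one-dimensional regular diffusions with arbitrary scale functions, speed measures and boundary behavior. We give a short proof of their theorem, in full generality and without stochastic calculus. Observed on a spatial grid, the two diffusions become nearest neighbor walks. An entropy bound for these walks yields absolute continuity, a Hellinger bound yields singularity, and a law of large numbers for the holding times restores the time parametrization. The same estimates cover interior points and all types of boundary points.
\end{abstract}

\maketitle

\section{Introduction}

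The aim of this article is to give an elementary proof of the theorem of Criens and Urusov \cite{CU} on absolute continuity and singularity of \emph{general diffusions}, that is, of regular continuous strong Markov processes on an interval. Such a process is specified by a scale function and a speed measure. It may have sticky or skew points and reflecting boundaries, and it need not be a semimartingale.

Two laws on a filtered space are equivalent strictly before their \emph{separating time} and singular from that time on. For two general diffusions, the theorem in \cite{CU} says that this time is essentially the first visit to an explicit deterministic set. Criteria for local and global absolute continuity follow at once, and \cite{CU} applies them to the absence of arbitrage.

The only proof of the full statement that we know of is the original one. It changes time in order to invoke the corresponding theorem for stochastic differential equations. It obtains the regularity of the scale function from local times, Girsanov's theorem and a local version of the description of semimartingale functions of Brownian motion in \cite{CJPS}. Reflection is treated by symmetrization, and singularity at a boundary by a martingale problem and a test for perpetual integrals.

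Our proof uses none of these tools. We record the successive visits of the path to a grid and establish three facts about the resulting walks.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Elapsed time is asymptotically the sum of the mean holding times (Lemma~\ref{lem:clock}). The two diffusions share this clock exactly when their speed measures satisfy the relation required by the theorem.
\item The relative entropy of the walks is controlled by a weighted Dirichlet integral of $\log(d\s/d\st)$, where $\s$ and $\st$ are the scale functions (Lemma~\ref{lem:entropy}).
\item Conversely, any overlap of the two laws bounds a discrete version of the same integral (Lemma~\ref{lem:hellinger}). This one estimate gives the differentiability of $\s$ with respect to $\st$, the square integrability of the drift, and the integral test at the boundary.
\end{enumerate}
At a reflecting boundary both walks step inwards, so reflection needs no estimate of its own. From the theory of diffusions we take only the textbook facts listed in Section~\ref{sec:diff} and Lemma~\ref{lem:classical}. No result of \cite{CU}, and no special case of the theorem, is assumed.

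We now turn to earlier work. Orey \cite{Orey} characterized local equivalence of diffusions on the line. Cherny and Urusov \cite{ChU} introduced separating times and computed them for stochastic differential equations; see also \cite{MU}. Related results are due to Fitzsimmons \cite{Fitz} for symmetric diffusions and to Desmettre, Leobacher and Rogers \cite{DLR} for changes of drift. The theorem below and the definitions that enter it are those of \cite{CU}. Only the proof is new.

Several of its ingredients are classical. Approximation by embedded walks and their mean holding times goes back at least to \cite{Knight} and \cite[Chapter~16]{Breiman}; see \cite{ALV} for a recent treatment of general diffusions. The principle that the trajectory of a Markov process determines its clock is due to Chacon and Jamison \cite{CJ}. Our use of Hellinger affinities follows Kakutani \cite{Kak} and the theory in \cite[Chapter~IV]{JS}. The lower bound on numbers of visits in Lemma~\ref{lem:hellinger} is the idea behind Jeulin's lemma \cite{Jeulin}. The closest precedent for reading off the regularity of a function from an embedded walk is an argument of Prokaj and Bondici \cite{PB}, which \cite{CU} adapts to show that a scale function is locally a difference of convex functions.

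The paper is organized as follows. Section~\ref{sec:setting} contains the setting and the theorem, and Section~\ref{sec:proof} the proof. A few standard facts are collected in Appendix~\ref{app}.

\section{Separating Times for General Diffusions}\label{sec:setting}

\subsection{Separating Times}
Let $\X$ be the coordinate process on $\Omega\triangleq C(\mathbb R_+;[-\infty,\infty])$. Put $\cF_t\triangleq\bigcap_{u>t}\sigma(\X_v,v\le u)$, $\cF=\cF_\infty\triangleq\sigma(\X_t,t\ge0)$ and $T_y\triangleq\inf(t\ge0\colon\X_t=y)$. Adjoin to $[0,\infty]$ a point $\delta>\infty$.

Given probability measures $\Pp,\Pt$ on $\cF$, there is by \cite[Theorem~2.1]{ChU} a $\Pp,\Pt$-a.s.\ unique map $S\colon\Omega\to[0,\infty]\cup\{\delta\}$ such that $\{S\le t\}\in\cF_t$ for all $t\in[0,\infty]$ and, for every stopping time $\tau$,
\begin{equation}\label{eq:S}
\Pp\sim\Pt\text{ on }\cF_\tau\cap\{\tau<S\},\qquad \Pp\perp\Pt\text{ on }\cF_\tau\cap\{\tau\ge S\}.
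\end{equation}
This map is the \emph{separating time} of $\Pp$ and $\Pt$.

\subsection{The Diffusion Framework}\label{sec:diff}
Let $J\subset[-\infty,\infty]$ be an interval with interior $J^\circ=(l,r)$ and closure $\cl(J)=[l,r]$. A \emph{diffusion} is a strong Markov family $(\Pp_x)_{x\in J}$ of laws of continuous $J$-valued paths such that $\Pp_x(T_y<\infty)>0$ for $x\in J^\circ$ and $y\in J$. The following facts can be found in \cite[Chapter~16]{Breiman} and \cite[Section~VII.3]{RY}. We normalize speed measures as in \cite{Breiman,CU}.

A diffusion is determined by its \emph{scale function} $\s$, which is continuous and strictly increasing, and its \emph{speed measure} $\m$, which is finite and positive on nondegenerate compact subintervals of $J^\circ$. For $k>0$, the pair $(k\s+k',\m/k)$ describes the same diffusion. We extend $\s$ to $\cl(J)$ by taking limits. A boundary point $b\in\{l,r\}$ is \emph{accessible}, meaning $b\in J$, if and only if
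\begin{equation}\label{eq:access}
|\s(b)|<\infty\quad\text{and}\quad|\s-\s(b)|\text{ is $\m$-integrable near $b$ in $J^\circ$}.
\end{equation}
An accessible $b$ is either \emph{absorbing}, in which case $\m(\{b\})=\infty$ and $b$ is never left, or \emph{reflecting}, in which case $\m$ is finite on a neighborhood of $b$ in $J$ and $b$ is left immediately.

For $x\in[a,c]\subset J$, $\tau=T_a\wedge T_c$ and Borel $f\ge0$,
\begin{equation}\label{eq:green}
\Pp_x(\X_\tau=c)=\frac{\s(x)-\s(a)}{\s(c)-\s(a)},\qquad
\E_x\Big[\int_0^\tau f(\X_t)\,dt\Big]=\int_{[a,c]}G(x,z)f(z)\,\m(dz),
\end{equation}
where
\[
G(x,z)=\frac{2(\s(x\wedge z)-\s(a))(\s(c)-\s(x\vee z))}{\s(c)-\s(a)}.
\]
If $a=l$ is reflecting and $c\in J^\circ$, the second formula in \eqref{eq:green} also holds with $\tau=T_c$ and $G(x,z)=2(\s(c)-\s(x\vee z))$. The same applies symmetrically at $r$.

\subsection{Main Result}
Let $(\Pp_x)_{x\in J}$ and $(\Pt_x)_{x\in\tilde J}$ be diffusions with $J^\circ=\tilde J^\circ$ and characteristics $(\s,\m)$ and $(\st,\mt)$. Scale functions are identified with their Stieltjes measures.

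\begin{definition}[Good interior point]\label{def:int}
A point $x\in J^\circ$ is \emph{good} if the following hold for all $z$ in some open neighborhood of $x$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\rho(z)\triangleq\lim_{h\searrow0}\frac{\s(z+h)-\s(z)}{\st(z+h)-\st(z)}$ exists in $(0,\infty)$;
\item $\rho(z)-\rho(x)=\int_x^z\beta\,d\s$, for a function $\beta$ that is square integrable with respect to $\st$ on this neighborhood;
\item $\lim_{h\searrow0}\frac{\m((z-h,z+h))}{\mt((z-h,z+h))}=1/\rho(z)$.
\end{enumerate}
\end{definition}

\begin{definition}[Half-good and good boundary point]\label{def:bd}
A point $b\in\{l,r\}$ is \emph{half-good} if $|\st(b)|<\infty$ and $b$ is an endpoint of a nonempty open interval $B\subsetneq J^\circ$ of good points with
\[
\int_B|\st-\st(b)|\,\beta^2\,d\st<\infty.
\]
It is \emph{good} if it is half-good and one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
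\item $b$ is inaccessible for both diffusions, or absorbing for both;
\item $b$ is reflecting for both, and (i)--(iii) extend to $b$. For $b=l$, this means that $\rho(b)$ exists as in~(i), that $\int_B\beta^2\,d\st<\infty$ and $\rho(z)-\rho(b)=\int_b^z\beta\,d\s$ on $B$, and that $\m([b,z))/\mt([b,z))\to1/\rho(b)$ as $z\searrow b$. The case $b=r$ is the mirror image.
\end{enumerate}
\end{definition}

The formulation in \cite{CU} presupposes that a half-good point is accessible for both diffusions or for neither. We prove this in Lemma~\ref{lem:sym}.

Points of $\cl(J)$ that are not good are called \emph{separating}. They form a closed set $\Jsep$. Fix $x_0\in J\cap\tilde J$ and let
\[
\alpha\triangleq\sup(\Jsep\cap[l,x_0]),\qquad\gamma\triangleq\inf(\Jsep\cap[x_0,r]),
\]
where either is given a dummy value $\Delta$ if the corresponding set is empty. Put $U\triangleq\delta$ if $\alpha=\Delta$, and $U\triangleq0$ if $\alpha=x_0$. Likewise, put $V\triangleq\delta$ if $\gamma=\Delta$, and $V\triangleq0$ if $\gamma=x_0$. In the remaining cases, let
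\[
U\triangleq\begin{cases}T_\alpha,&\liminf_{t\nearrow T_\alpha}\X_t=\alpha,\\ \delta,&\text{otherwise},\end{cases}
\qquad
V\triangleq\begin{cases}T_\gamma,&\limsup_{t\nearrow T_\gamma}\X_t=\gamma,\\ \delta,&\text{otherwise}.\end{cases}
\]
Finally, let $R\triangleq\infty$ if $\Jsep=\varnothing$ and both boundary points are reflecting, and $R\triangleq\delta$ otherwise.

\begin{theorem}[Criens and Urusov \cite{CU}]\label{thm:main}
Let $S$ be the separating time of $\Pp_{x_0}$ and $\Pt_{x_0}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Pp_{x_0}=\Pt_{x_0}$, then $S=\delta$ almost surely.
\item If $\Pp_{x_0}\ne\Pt_{x_0}$, then $S=U\wedge V\wedge R$ almost surely under both measures.
\end{enumerate}
\end{theorem}

\begin{intuition}
On a grid whose mesh is $h$ in the scale $\st$, the second diffusion is a symmetric walk, while the first has a bias of order $h\beta(y)$ at $y$. One step from $y$ carries information of order $h^2\beta(y)^2$. The number of visits to $y$ is of order $w(y)/h$, where $w(y)$ is the distance from $y$ to the points at which the walk is stopped. The total information is thus comparable to $\int w\beta^2\,d\st$. Its finiteness accounts for both integrability conditions above.
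\end{intuition}

\section{Proof of the Main Theorem}\label{sec:proof}

Once a starting point $x$ is fixed, we consider only paths that start at $x$ and stay in $\cl(J)$. For a hitting time $\tau$ of a closed set, or an iterate of such times, we write
\[
\cG_\tau\triangleq\sigma(\X_{t\wedge\tau},t\ge0)\subset\cF_\tau .
\]
Statements about one boundary point are also used in their mirrored form.

\subsection{Some Preparations}

\subsubsection{Good points}
We begin by restating the definitions in terms of measures.

\begin{lemma}\label{lem:good}
Let $x$ be an interior point, or a boundary point that is reflecting for both diffusions. Then $x$ is good if and only if, on some compact neighborhood of $x$ in $\cl(J)$,
\begin{equation}\label{eq:C}
d\s=\rho\,d\st,\qquad d\log\rho=\beta\,d\st,\qquad d\mt=\rho\,d\m
\end{equation}
for a positive continuous function $\rho$ and some $\beta\in L^2(\st)$.
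\end{lemma}

\begin{proof}
Let $x$ be good. By (ii), $\rho$ is continuous. Hence $\s\circ\st^{-1}$ has a continuous right derivative, so it is $C^1$. This gives the first identity, and (ii) becomes the second. A Radon measure whose symmetric derivative with respect to $\mt$ exists and is finite everywhere is absolutely continuous, with that derivative as density \cite[Theorem~2.12]{Mattila}. Thus (iii) gives the third identity away from the boundary. At a reflecting point, the limit in Definition~\ref{def:bd}(b) forces $\mt(\{x\})=\rho(x)\m(\{x\})$. The converse follows directly from the continuity of $\rho$.
\end{proof}

From now on we label each point of $\cl(J)$ by its value under $\st$. This is only a change of notation, after which $\st=\mathrm{Id}$, $\rho=\s'$ and $\beta=(\log\rho)'$.

\begin{lemma}\label{lem:sym}
A half-good boundary point is accessible for both diffusions or for neither. The set $\Jsep$ is unchanged when the two diffusions are interchanged.
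\end{lemma}

\begin{proof}
Condition \eqref{eq:C} is symmetric, with $(\rho,\beta)$ replaced by $(1/\rho,-\beta/\rho)$. It remains to consider a half-good point, say $l=0$. Choose $c$ such that $(0,c]$ consists of good points and $M^2\triangleq\int_0^cy\beta(y)^2dy<\infty$. By the Cauchy--Schwarz inequality,
\[
|\log\rho(uy)-\log\rho(y)|\le M\sqrt{\log(1/u)},\qquad 0<u<1,\quad 0<y\le c.
\]
The functions $\exp(\pm M\sqrt{\log(1/u)})$ are integrable on $(0,1)$. So $\s(0)$ is finite and
\[
\s(y)-\s(0)=y\int_0^1\rho(uy)\,du\asymp y\rho(y),\qquad 0<y\le c,
\]
where $\asymp$ means that the ratio is bounded and bounded away from zero. Integrating over $(0,c)$ gives
\[
\int(\s-\s(0))(\beta/\rho)^2\,d\s\asymp\int y\beta(y)^2\,dy,\qquad
\int(\s-\s(0))\,d\m\asymp\int y\,\mt(dy).
\]
The first relation shows that $l$ is half-good for the interchanged pair. The second, with \eqref{eq:access}, proves the claim on accessibility.
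\end{proof}

\subsubsection{The embedded walks}
For an interval $I=[a,c]\subset\cl(J)$, call $\ex(I)\triangleq\{a,c\}\cap J^\circ$ its set of \emph{exits}, and let $\tau_I$ be the hitting time of this set. We call $I$ a \emph{cell} if it has an exit and any endpoint that is not an exit is reflecting for both diffusions. On a cell we put $w_I(y)\triangleq\dist(y,\ex(I))$. Both speed measures are finite on a cell, and $\tau_I$ has finite mean by \eqref{eq:green}.

Fix a cell $I$ and abbreviate $\tau=\tau_I$ and $w=w_I$. Let
\[
h=h_n\triangleq2^{-n}(c-a),\qquad\Gamma_n\triangleq(a+h\mathbb Z)\cap I,\qquad\Gamma_n^\circ\triangleq\Gamma_n\cap(a,c).
\]
Points of $\bigcup_n\Gamma_n$ are called \emph{dyadic}. Start the diffusions at a dyadic point $x\notin\ex(I)$, and take $n\ge1$ so large that $x\in\Gamma_n$. Define
\[
\sigma_0\triangleq0,\qquad\sigma_{j+1}\triangleq\inf(t>\sigma_j\colon|\X_t-\X_{\sigma_j}|=h),\qquad Y_j\triangleq\X_{\sigma_j},
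\]
up to the index $\kappa$ with $\sigma_\kappa=\tau$. The walk $Y^n\triangleq(Y_0,\dots,Y_\kappa)$ is $\cG_\tau$-measurable and is a function of $Y^{n+1}$.

The walk is a Markov chain under both measures. From a reflecting endpoint it steps inwards. From $y\in\Gamma_n^\circ$ it steps up with probability $1/2$ under $\Pt_x$, and under $\Pp_x$ with probability
\[
p_y=\frac1{1+e^{d_y}},\qquad\text{where}\quad d_y\triangleq\log\frac{\s(y+h)-\s(y)}{\s(y)-\s(y-h)}.
\]
Let $N_y\triangleq\#\{j<\kappa\colon Y_j=y\}$. By the gambler's ruin formula, the symmetric walk started at $y\in\Gamma_n^\circ$ reaches an exit before returning to $y$ with probability
\[
\frac12\sum_{b\in\ex(I)}\frac h{|y-b|}\in\Big[\frac h{2w(y)},\frac h{w(y)}\Big].
\]
Given $N_y\ge1$, the variable $N_y$ is geometric with this parameter under $\Pt_x$. Therefore,
\begin{equation}\label{eq:visits}
\Et_x[N_y]\le\frac{2w(y)}h,\qquad\Pt_x(N_y=k)\le\frac h{w(y)}\quad\text{for all }k\ge1.
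\end{equation}

Next, we recover time from the walk. Let $g_y(z)\triangleq(h-|z-y|)^+$ for $y\in\Gamma_n^\circ$, and let $g_y$ be twice this function if $y$ is a reflecting endpoint. This is the Green function of the second diffusion for one step from $y$. For a finite measure $\nu$ on $I$, put
\[
\Lambda_j^n(\nu)\triangleq\sum_{i<j}\int g_{Y_i}\,d\nu,\qquad j\le\kappa.
\]
These quantities are functions of $Y^n$.

\begin{lemma}\label{lem:clock}
Assume that $\s\in C^1(I)$ with $\rho=\s'>0$. Let $A\subset I$ be a Borel set and $O_t\triangleq\int_0^t\1_A(\X_u)\,du$. Then, as $n\to\infty$,
\begin{align*}
\max_{j\le\kappa}\big|O_{\sigma_j}-\Lambda^n_j(\1_A\rho\,\m)\big|&\to0\quad\text{in $\Pp_x$-probability},\\
\max_{j\le\kappa}\big|O_{\sigma_j}-\Lambda^n_j(\1_A\mt)\big|&\to0\quad\text{in $\Pt_x$-probability}.
\end{align*}
\end{lemma}

\begin{proof}
We prove the first claim. The second is the same claim for the other diffusion, with $\rho=1$.

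Let $\varepsilon_n\triangleq2\m(I)\sup\{\s(z)-\s(z')\colon z,z'\in I,\ |z-z'|\le2h\}$, so that $\varepsilon_n\to0$. By \eqref{eq:green}, the mean time needed to complete a step is at most $\varepsilon_n$ from any intermediate position. Lemma~\ref{lem:kac} gives $\E_y[\sigma_1^2]\le2\varepsilon_n\E_y[\sigma_1]$. With $e(y)\triangleq\E_y[O_{\sigma_1}]$, the process $O_{\sigma_j}-\sum_{i<j}e(Y_i)$, stopped at $\kappa$, is a martingale. By Doob's inequality,
\[
\E_x\Big[\max_{j\le\kappa}\Big|O_{\sigma_j}-\sum_{i<j}e(Y_i)\Big|^2\Big]
\le4\,\E_x\Big[\sum_{i<\kappa}\E_{Y_i}[\sigma_1^2]\Big]\le8\varepsilon_n\E_x[\tau]\to0.
\]
Each increment of $\s$ in the one-step Green function $G(y,z)$ equals the length of the corresponding interval times $(1+o(1))\rho(z)$, uniformly in $y$ and $z$. Hence $e(y)=(1+o(1))\int_Ag_y\rho\,d\m$ uniformly in $y$. As $\E_x[\sum_{i<\kappa}e(Y_i)]\le\E_x[\tau]$, the claim follows.
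\end{proof}

\subsubsection{Criteria for absolute continuity}
We write $\Ent_x(\cG)$ for the relative entropy of $\Pt_x$ with respect to $\Pp_x$ on a $\sigma$-field $\cG$. It equals $\Et_x[\log(d\Pt_x|_{\cG}/d\Pp_x|_{\cG})]$ if $\Pt_x\ll\Pp_x$ on $\cG$, and $\infty$ otherwise.

\begin{lemma}\label{lem:entropy}
If the cell $I$ consists of good points and $x\notin\ex(I)$ is dyadic, then
\[
\Ent_x(\cG_\tau)\le\frac12\int_Iw(y)\beta(y)^2\,dy.
\]
\end{lemma}

\begin{proof}
By compactness, \eqref{eq:C} holds on all of $I$. Cauchy's mean value theorem gives $e^{d_y}=\rho(z+h)/\rho(z)$ for some $z\in(y-h,y)$. Thus $d_y^2\le h\int_{y-h}^{y+h}\beta(u)^2du$. One step from $y\in\Gamma_n^\circ$ has relative entropy
\[
-\tfrac12\log\big(4p_y(1-p_y)\big)=\log\cosh(d_y/2)\le d_y^2/8,
\]
and a step from a reflecting endpoint has none. Summing over the steps and using \eqref{eq:visits}, we get
\[
\Ent_x(\sigma(Y^n))\le\sum_{y\in\Gamma_n^\circ}\Et_x[N_y]\frac{d_y^2}8\le\frac12\int_I(w(u)+h)\beta(u)^2\,du.
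\]
By Lemma~\ref{lem:limit}, the asserted bound holds on $\bigvee_n\sigma(Y^n)$.

It remains to show that this $\sigma$-field contains $\cG_\tau$ up to $(\Pp_x+\Pt_x)$-null sets. Put $t_j\triangleq\Lambda_j^n(\mt)$. Since $\rho\,\m=\mt$, Lemma~\ref{lem:clock} with $A=I$ shows that $\eta_n\triangleq\max_{j\le\kappa}|t_j-\sigma_j|\to0$ in probability under \emph{both} measures. Let $X^n_t\triangleq Y_j$ for $t_j\le t<t_{j+1}$, and $X_t^n\triangleq Y_\kappa$ for $t\ge t_\kappa$. Then $X^n$ is a function of $Y^n$, and
\[
\sup_{t\ge0}|X^n_t-\X_{t\wedge\tau}|\le h+\sup_{|u-v|\le\eta_n}|\X_{u\wedge\tau}-\X_{v\wedge\tau}|.
\]
Along a subsequence, the right side tends to zero $(\Pp_x+\Pt_x)$-a.e.
\end{proof}

\begin{lemma}\label{lem:ac}
Let $I\subset\cl(J)$ be a nondegenerate compact interval of good points, and let $x\in I\setminus\ex(I)$ be an interior or reflecting point.
\begin{enumerate}[label=\textup{(\roman*)}]
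\item If at most one endpoint of $I$ is a reflecting boundary point, then $\Pt_x\ll\Pp_x$ on $\cG_{\tau_I}$.
\item If both are, then the separating time of $\Pp_x$ and $\Pt_x$ is $\Pt_x$-a.s.\ at least $\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $D$ be the set of non-reflecting endpoints of $I$, and let $\tau^*$ be its hitting time. Since all points of $I$ are good, $\int_I\dist(y,D)\beta(y)^2dy<\infty$. Choose increasing cells $I_k\subset I$ in which $x$ is dyadic, keeping a reflecting endpoint fixed and letting the other endpoints tend to the points of $D$ from the inside. Then $w_{I_k}\le\dist(\cdot,D)$, and the $\sigma$-fields $\cG_{\tau_{I_k}}$ increase and generate $\cG_{\tau^*}$. Lemmata~\ref{lem:entropy} and~\ref{lem:limit} yield $\Pt_x\ll\Pp_x$ on $\cG_{\tau^*}$. A point of $D\setminus\ex(I)$ is inaccessible for both diffusions or absorbing for both. Hence $\X_{\cdot\wedge\tau^*}=\X_{\cdot\wedge\tau_I}$ a.s.\ under both measures.

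(ii) We may assume that $x<r$. Fix $l<a<c<r$ with $x<c$. Cut the path at the first visit to $c$, the next visit to $a$, the next visit to $c$, and so on. These times $\xi_1<\xi_2<\cdots$ are a.s.\ finite and tend to $\infty$. Under each measure the pieces are independent, by the strong Markov property. Part (i), applied to $[l,c]$ and $[a,r]$, shows that the law of each piece under $\Pt_x$ is absolutely continuous with respect to its law under $\Pp_x$. Thus $\Pt_x\ll\Pp_x$ on every $\cG_{\xi_k}$, and Lemma~\ref{lem:S}(ii) applies.
\end{proof}

\subsubsection{Criteria for singularity}
The next lemma is a converse to the entropy bound. It assumes no regularity of $\s$.

\begin{lemma}\label{lem:hellinger}
Let $I$ be a cell, let $x\notin\ex(I)$ be dyadic, and let $\mu$ be a measure on $\cG_\tau$ with $\mu\le\Pp_x$ and $\mu\le\Pt_x$. Let $I'\subset I\setminus\ex(I)$ be a nondegenerate compact interval with dyadic endpoints such that
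\[
\mu(T_y<\tau)\ge\theta>0\quad\text{for all }y\in I'.
\]
Then $\s\in C^1(I')$, $\rho=\s'$ is positive, $\log\rho$ is absolutely continuous, and $\beta=(\log\rho)'$ satisfies
\[
\int_{I'}w(y)\beta(y)^2\,dy\le C/\theta^2
\]
with a universal constant $C$. In particular, $\beta\in L^2(I')$.
\end{lemma}

\begin{proof}
\emph{Step 1: a discrete bound.} The Hellinger affinity of one step from $y\in\Gamma_n^\circ$ is
\[
H_y\triangleq\sqrt{p_y/2}+\sqrt{(1-p_y)/2}=\Big(\frac12+\frac1{2\cosh(d_y/2)}\Big)^{1/2}.
\]
Hence $-\log H_y\ge c_0(d_y^2\wedge1)$ for a universal $c_0>0$. Let $\mathds Q$ be the law of a third walk, which steps up from $y$ with probability $\sqrt{p_y/2}/H_y$ and behaves like the other two at the endpoints. Put $L\triangleq-\sum_{y\in\Gamma_n^\circ}N_y\log H_y\ge0$. For each finite trajectory $v$ from $x$ to an exit,
\[
\mu(Y^n=v)\le\sqrt{\Pp_x(Y^n=v)\,\Pt_x(Y^n=v)}=e^{-L(v)}\,\mathds Q(v).
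\]
Summing over $v$ gives $\int L\,d\mu\le\int e^L\,d\mu\le1$.

For $y\in\Gamma_n^\circ\cap I'$ we have $\mu(N_y\ge1)\ge\theta$. So \eqref{eq:visits} implies $\mu(N_y>t)\ge\theta-th/w(y)$ for all $t\ge0$, and integration in $t$ gives $\int N_y\,d\mu\ge\theta^2w(y)/(2h)$. Combining the two estimates, we obtain
\begin{equation}\label{eq:discrete}
\sum_{y\in\Gamma_n^\circ\cap I'}w(y)\,\frac{d_y^2\wedge1}h\le\frac C{\theta^2},\qquad C\triangleq\frac2{c_0}.
\end{equation}

\emph{Step 2: passage to the limit.} The function $w$ is bounded away from zero on $I'$. Hence, for large $n$, \eqref{eq:discrete} forces $|d_y|<1$ in every term, and the truncation can be dropped.

At the midpoint of each grid interval $[y,y+h]\subset I'$, set $u_n\triangleq\log((\s(y+h)-\s(y))/h)$. Interpolate linearly between midpoints, and extend $u_n$ as a constant to each end of $I'$. Then $u_n'=d_y/h$ on $(y-h/2,y+h/2)$ for each grid point $y$ in the interior of $I'$. Consequently,
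\[
\limsup_{n\to\infty}\int_{I'}w\,(u_n')^2\,dy\le C/\theta^2.
\]
By the intermediate value theorem, $e^{u_n}$ equals the mean slope of $\s$ over $I'$ at some point. Thus $(u_n)$ is bounded in the Sobolev space $H^1(I')$. A subsequence converges uniformly, and weakly in $H^1(I')$, to a function $u$ with $\int_{I'}w\,(u')^2dy\le C/\theta^2$.

For dyadic $y<z$ in $I'$ and large $n$, the increment $\s(z)-\s(y)$ is exactly the midpoint Riemann sum of $e^{u_n}$ over $[y,z]$. It therefore equals $\int_y^ze^{u(t)}dt$. By continuity this holds for all $y,z\in I'$, so $\s'=e^u$.
\end{proof}

We apply this to the \emph{common part} $\mu$ of $\Pp_x$ and $\Pt_x$ on a $\sigma$-field $\cG$, whose density is the minimum of their densities. For $B\in\cG$, we have $\mu(B)=0$ if and only if $\Pp_x\perp\Pt_x$ on $\cG\cap B$. Moreover, $\mu(B)\ge\Pp_x(B)\vee\Pt_x(B)-\varepsilon$, where $\varepsilon\triangleq\sup_{B'\in\cG}|\Pp_x(B')-\Pt_x(B')|$ is the total variation distance on $\cG$.

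\begin{lemma}\label{lem:germ}
If $x\in J\cap\tilde J$ is separating and is not absorbing for both diffusions, then $\Pp_x\perp\Pt_x$ on $\cF_0$.
\end{lemma}

\begin{proof}
If $x$ is absorbing for exactly one diffusion, the event that $x$ is left immediately separates the two laws. So let $x$ be interior or reflecting for both, and suppose that the laws are not singular on $\cF_0$. By Blumenthal's law they coincide on $\cF_0$. We show that $x$ is good.

\emph{Step 1: the scale functions.} Let $Z$ be the density of $\Pp_x$ with respect to $(\Pp_x+\Pt_x)/2$. Under the latter measure, $\E[Z|\cF_t]\to\E[Z|\cF_0]=1$ in $L^1$ as $t\searrow0$, by backward martingale convergence. So the total variation distance on $\cF_t$ tends to zero.

Consider cells $I$ that have $x$ as their midpoint or as their reflecting endpoint. As $I$ shrinks, $\tau=\tau_I\to0$ in probability under both measures, by \eqref{eq:green}. Since $B\cap\{\tau\le t\}\in\cF_t$ for $B\in\cG_\tau$, the distance on $\cG_\tau$ is at most $1/10$ for all small $I$. Let $\mu$ be the common part on $\cG_\tau$. Each exit is used with $\Pt_x$-probability at least $1/2$, so
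\begin{equation}\label{eq:reach}
\mu(T_z<\tau)\ge2/5\quad\text{for all }z\in I\setminus\ex(I).
\end{equation}
Lemma~\ref{lem:hellinger} gives the first two identities in \eqref{eq:C} near $x$. After shrinking $I$, we may assume that they hold on $I$.

\emph{Step 2: the speed measures.} Suppose that $\rho\,\m\ne\mt$ on $I\setminus\ex(I)$. Comparing their densities with respect to their sum, we find $\lambda<1$ and a Borel set $A\subset I\setminus\ex(I)$ with $\m(A)+\mt(A)>0$ on which one of $\rho\,\m$ and $\mt$ is at most $\lambda$ times the other. Let $O\triangleq\int_0^\tau\1_A(\X_t)\,dt$. By Lemma~\ref{lem:clock}, both $\Lambda_\kappa^n(\1_A\rho\,\m)$ and $\Lambda_\kappa^n(\1_A\mt)$ converge to $O$ in $\mu$-measure. Hence $O\le\lambda O$, that is $O=0$, $\mu$-a.e. It follows that
\begin{equation}\label{eq:small}
\Pp_x(O>0)\vee\Pt_x(O>0)\le1/10.
\end{equation}
Assume that $\m(A)>0$; the argument for $\mt(A)>0$ is identical. By its explicit form and \eqref{eq:reach}, the Green function of the cell satisfies
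\[
G(x,z)=\Pp_x(T_z<\tau)\,G(z,z)\ge\tfrac25G(z,z)\ge\tfrac25G(y,z),\qquad y\in I,\ z\in A.
\]
Thus $\E_x[O]>0$ and $\sup_{y\in I}\E_y[O]\le\frac52\E_x[O]$. Lemma~\ref{lem:kac} gives $\E_x[O^2]\le5\,\E_x[O]^2$. By the Cauchy--Schwarz inequality, $\Pp_x(O>0)\ge1/5$, which contradicts \eqref{eq:small}. So \eqref{eq:C} holds near $x$, and $x$ is good.
\end{proof}

\begin{lemma}\label{lem:boundary}
Let $x<r$ be interior or reflecting for both diffusions. Assume that $r=\st(r)$ is finite and not half-good, and that all points of $(x,r)$ are good. Let $B$ be the event that $\X_t\to r$ as $t\nearrow T_r$. Unless $l$ is reflecting for both diffusions, require in addition that $T_r\le T_l$ on $B$. Then the separating time of $\Pp_x$ and $\Pt_x$ is a.s.\ at most $T_r$ on $B$.
\end{lemma}

\begin{proof}
Take $a=l$ if $l$ is reflecting for both diffusions, and otherwise let $a$ run through a sequence in $(l,x)$ that decreases to $l$. Let $B_a\in\cF_{T_r}$ be the event that, for every $c\in(x,r)$, the path leaves the cell $[a,c]$ at $c$. These events cover $B$. By Lemma~\ref{lem:S}(i), it suffices to show that $\theta\triangleq\mu(B_a)$ vanishes, where $\mu$ is the common part on $\cF_{T_r}$.

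Suppose that $\theta>0$. Choose $c\in(x,r)$ such that $x$ is dyadic in $I=[a,c]$. Such $c$ are dense in $(x,r)$. We have $\cG_{\tau_I}\subset\cF_{T_r}$ and $\mu(T_y<\tau_I)\ge\theta$ for all $y\in[x,c)$. Lemma~\ref{lem:hellinger}, with $I'$ increasing to $[x,c)$, gives
\[
\int_x^c\min(y-a,c-y)\,\beta(y)^2\,dy\le C/\theta^2.
\]
Letting $c\nearrow r$ shows that $(r-y)\beta(y)^2$ is integrable near $r$. Then $r$ is half-good, a contradiction.
\end{proof}

\begin{lemma}\label{lem:recurrent}
Assume that $(\Pt_x)_{x\in\tilde J}$ is recurrent and that all points of $\tilde J$ are good. If $\Pp_{x_0}\ne\Pt_{x_0}$, then $\Pp_{x_0}\perp\Pt_{x_0}$ on $\cF$.
\end{lemma}

\begin{proof}
Suppose that $\s$ is affine, and normalize it so that $\s=\st$. Then $\m=\mt$ on $J^\circ$ by \eqref{eq:C}, so $J=\tilde J$ by \eqref{eq:access}. Accessible boundary points are reflecting, by recurrence and goodness, and \eqref{eq:C} shows that their masses agree as well. The two diffusions then coincide, contrary to the assumption.

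Hence there are $a<c$ in $J^\circ$, with midpoint $y$, such that $p\triangleq\Pp_y(T_c<T_a)\ne1/2$. Perform successive trials: wait for a visit to $y$, and call the trial a success if the path then reaches $c$ before $a$. By the strong Markov property and the law of large numbers, $\Pt_{x_0}$-a.s.\ there are infinitely many trials and the frequency of success tends to $1/2$. Under $\Pp_{x_0}$, a.s.\ either there are finitely many trials or the frequency tends to $p$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Part (i) is immediate from \eqref{eq:S}. Assume that $\Pp_{x_0}\ne\Pt_{x_0}$, so that $x_0$ is not absorbing for both diffusions. Interchanging the diffusions changes neither $S$ nor, by Lemma~\ref{lem:sym}, $U\wedge V\wedge R$. It therefore suffices to prove the identity $\Pt_{x_0}$-a.s., and ``a.s.'' refers to this measure below.

If $x_0\in\Jsep$, then Lemma~\ref{lem:germ} gives $S=0=U\wedge V\wedge R$. From now on let $x_0$ be good. It is then interior or reflecting for both diffusions.

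Let $K$ be the connected component of $x_0$ in $\cl(J)\setminus\Jsep$. We exhaust $K$ by intervals $I_k=[a_k,c_k]$. Take $a_k=l$ if $\alpha=\Delta$, and otherwise let $a_k\in(\alpha,x_0)$ decrease to $\alpha$. Choose $c_k$ symmetrically. Put
\[
\tau_k\triangleq\tau_{I_k},\qquad\zeta\triangleq\lim_{k\to\infty}\tau_k,\qquad F\triangleq\{\tau_k<\infty\text{ for all }k\}.
\]
Off $F$, the path stays in some $I_k$. On $F$, it stays in $K$ before $\zeta$, and $\X_{\tau_k}$ accumulates at $\alpha$ or $\gamma$. Hence
\begin{equation}\label{eq:UV}
U\wedge V=\zeta\ \text{ on }F,\qquad U\wedge V=\delta\ \text{ off }F.
\end{equation}

\medskip\noindent\emph{Proof of $S\ge U\wedge V\wedge R$.}
If $R=\infty$, this follows from Lemma~\ref{lem:ac}(ii). If $R=\delta$, then Lemmata~\ref{lem:ac}(i) and~\ref{lem:S}(ii) show that, a.s.\ for all $k$, we have $S\ge\tau_k$, and $S=\delta$ on $\{\tau_k=\infty\}$. Now use \eqref{eq:UV}.

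\medskip\noindent\emph{Proof of $S\le U\wedge V\wedge R$.}
Suppose first that the second diffusion is recurrent and $\tilde J\subset K$. By Lemma~\ref{lem:classical}, this includes the case $R=\infty$. No separating point is ever visited, so Lemma~\ref{lem:recurrent} gives $S\le\infty\le U\wedge V\wedge R$ a.s.

In all other cases $R=\delta$, and we must show that $S\le\zeta$ a.s.\ on $F$. We claim that, a.s.\ on $F$, the limit $b\triangleq\lim_{t\nearrow\zeta}\X_t$ exists and
\begin{equation}\label{eq:b}
b\in\{\alpha,\gamma\},\qquad|\st(b)|<\infty,\qquad\zeta=T_b,\qquad T_b<\infty\ \text{ if }b\in\tilde J.
\end{equation}
This is clear on $\{\zeta<\infty\}$. In the recurrent case that event has probability one, because some point of $\tilde J\setminus K$ is visited. In the non-recurrent case, Lemma~\ref{lem:classical} proves the claim on $F\cap\{\zeta=\infty\}$. We treat each of the at most two possible values of $b$ in turn.

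\smallskip\noindent\emph{Case 1 ($b$ is a boundary point that is not half-good).}
Say $b=\gamma=r$. If the path visits $l$ before $\zeta$, then $l$ is good. Since the path goes on to approach $r$, the point $l$ must be reflecting for both diffusions. Thus Lemma~\ref{lem:boundary} applies, and $S\le T_r=\zeta$ a.s.\ on the event under consideration.

\smallskip\noindent\emph{Case 2 ($b$ is interior or half-good).}
As $b$ is separating, Lemma~\ref{lem:sym} and Definition~\ref{def:bd}(a) show that $b\in J\cap\tilde J$ and that $b$ is not absorbing for both diffusions. By \eqref{eq:b}, $\zeta=T_b<\infty$. Lemma~\ref{lem:germ} provides $A\in\cF_0$ with $\Pp_b(A)=0$ and $\Pt_b(A)=1$. The event $\{T_b<\infty,\ \X_{T_b+\cdot}\in A\}$ belongs to $\cF_{T_b}$, since the filtration is right-continuous. By the strong Markov property, it separates $\Pp_{x_0}$ from $\Pt_{x_0}$ on $\{T_b<\infty\}$. Lemma~\ref{lem:S}(i) gives $S\le T_b=\zeta$ a.s.\ on the event under consideration. This completes the proof.\qed

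\appendix

\section{Technical Facts on Diffusions and Measures}\label{app}

\subsection{Facts on Diffusions}
A diffusion is \emph{recurrent} if $\Pp_x(T_y<\infty)=1$ for all $x,y\in J$. The first assertion below is Blumenthal's law. The others are the classical description of long-time behavior; see \cite[Theorem~33.15]{Kallenberg}.

\begin{lemma}\label{lem:classical}
The $\sigma$-field $\cF_0$ is trivial under every $\Pp_x$. A diffusion is recurrent if and only if each boundary point $b$ is reflecting or satisfies $|\s(b)|=\infty$. If it is not recurrent, then, under every $\Pp_x$, the path a.s.\ converges as $t\to\infty$ to a boundary point $b$ with $|\s(b)|<\infty$, and it reaches this limit in finite time if $b\in J$.
\end{lemma}

The next lemma is a case of Kac's moment formula.

\begin{lemma}\label{lem:kac}
Let $\tau$ be an exit time from $[a,c]$ of either type considered in Section~\ref{sec:diff}. For a Borel set $A$, let $O\triangleq\int_0^\tau\1_A(\X_t)\,dt$. Then
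\[
\E_x[O^2]\le2\,\E_x[O]\sup_{y\in[a,c]}\E_y[O],\qquad x\in[a,c].
\]
\end{lemma}

\begin{proof}
The Markov property gives $\E_x[O^2]=2\,\E_x\big[\int_0^\tau\1_A(\X_t)\,\E_{\X_t}[O]\,dt\big]$.
\end{proof}

\subsection{Facts on Pairs of Measures}

\begin{lemma}\label{lem:S}
Let $S$ be the separating time of $\Pp$ and $\Pt$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\tau$ is a stopping time, $B\in\cF_\tau$ and $\Pp\perp\Pt$ on $\cF_\tau\cap B$, then $S\le\tau$ on $B$, a.s.\ under both measures.
\item Let $\tau$ be a hitting time of a closed set, or an iterate of such times. If $\Pt\ll\Pp$ on $\cG_\tau$, then $\Pt$-a.s.\ $S\ge\tau$, and $S=\delta$ on $\{\tau=\infty\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $\cF_\tau\cap B\cap\{\tau<S\}$ the measures are both equivalent and singular, so both vanish.

(ii) For $t\in[0,\infty]$, \eqref{eq:S} provides a $\Pp$-null set $A_t\in\cF_t$ that contains $\{S\le t\}$ up to a $\Pt$-null set. The path and the stopped path agree up to $\tau$, and $\tau$ is $\cG_\tau$-measurable. Hence $A_\infty\cap\{\tau=\infty\}$ belongs to $\cG_\tau$, and so does $A_t\cap\{t<\tau\}=\bigcup_{q\in\mathbb Q,\,q>t}(A_t\cap\{q<\tau\})$ for finite $t$. These sets are therefore $\Pt$-null. It remains to let $t$ run through the nonnegative rationals.
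\end{proof}

\begin{lemma}\label{lem:limit}
If $\cG_1\subset\cG_2\subset\cdots$ are $\sigma$-fields and $M\triangleq\limsup_n\Ent_x(\cG_n)<\infty$, then $\Ent_x(\bigvee_n\cG_n)\le M$.
\end{lemma}

\begin{proof}
For large $n$, the densities $Z_n$ of $\Pt_x$ on $\cG_n$ form a $\Pp_x$-martingale with $\E_x[Z_n\log Z_n]$ bounded. This martingale is uniformly integrable, so its limit is the density on $\bigvee_n\cG_n$. Fatou's lemma gives the bound.
\end{proof}

\end{document}
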